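\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BY}{\mathbb{Y}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
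\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{$\chi$-independence for K3-surfaces via projection to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Toda's $\chi$-independence conjecture for ample, base-point free curve classes on K3 and abelian surfaces, a theorem of Groechenig--Wyss--Ziegler and of Davison--Hennecart--Kinjo--Schiffmann--Vasserot. Locally over the space of curves, a general projection to $\BP^2$ embeds the moduli stack into the smooth stack of semistable sheaves on the plane. Up to a local system of signs, we obtain the BPS sheaf as the vanishing cycles of a function which depends only on the supporting plane curve. The theorem then follows from the result of Maulik--Shen for $\BP^2$, as an isomorphism of complexes of mixed Hodge modules.
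\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof of the $\chi$-independence theorem of Groechenig--Wyss--Ziegler \cite{GWZ26}, which settles a case of a conjecture of Toda \cite{To23}.

Let $X$ be a complex projective K3 or abelian surface with an arbitrary polarisation $L$. Fix an ample, base-point free curve class $\beta$ and put $g=\beta^2/2+1$. The effective divisors of class $\beta$ form a smooth projective variety $B$ of dimension $g$. It is the linear system $|\beta|$ for a K3 surface, and a bundle of linear systems over a Picard torsor for an abelian surface. Let $\BM_{\beta,\chi}$ be the stack of $L$-semistable $1$-dimensional sheaves with support in $B$ and Euler characteristic $\chi$. Its good moduli space $\M_{\beta,\chi}$ carries a pure Hodge module $\BPS_{\beta,\chi}$, recalled in Subsection \ref{sub:bps}. The Hilbert--Chow morphism $h_{\beta,\chi}\colon \M_{\beta,\chi}\to B$ induces a perverse filtration on its cohomology.

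\begin{theorem}[$\chi$-independence for BPS cohomology]\label{thm:absolute}
For all $\chi,\chi'\in\BZ$ there is an isomorphism of graded Hodge structures
\[H^*(\M_{\beta,\chi},\BPS_{\beta,\chi})\cong H^*(\M_{\beta,\chi'},\BPS_{\beta,\chi'})\]
which identifies the perverse filtrations. In particular, the BPS Hodge numbers do not depend on $\chi$.
\end{theorem}

This is obtained by taking cohomology in the following statement.

\begin{theorem}[Relative $\chi$-independence]\label{thm:relative}
For all $\chi,\chi'\in\BZ$ there is an isomorphism
\[(h_{\beta,\chi})_*\BPS_{\beta,\chi}\cong (h_{\beta,\chi'})_*\BPS_{\beta,\chi'}\]
in the bounded derived category of mixed Hodge modules on $B$.
\end{theorem}

By proper base change the isomorphism restricts to each linear system in $B$ and to each stalk. We therefore recover \cite[Theorems 1.1, 1.2 and 5.1]{GWZ26}.

\subsubsection*{Overview of previous results}

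The equality of Euler characteristics for K3 surfaces is due to Maulik--Thomas \cite{MTh18}. For toric del Pezzo surfaces, where the moduli stack is smooth, cohomological $\chi$-independence was proved by Maulik--Shen. We use their result for the plane.

\begin{theorem}[{Maulik--Shen \cite[Theorem 0.4]{MS23}}]\label{thm:ms}
Let $\M'_{d,\chi}$ be the moduli space of semistable $1$-dimensional sheaves on $\BP^2$ of degree $d\geq 1$ and Euler characteristic $\chi$, and let $h'\colon \M'_{d,\chi}\to B'=|\CO_{\BP^2}(d)|$ be its Hilbert--Chow morphism. Up to isomorphism, the complex of mixed Hodge modules $h'_*\IC_{\M'_{d,\chi}}$ does not depend on $\chi$.
\end{theorem}

Maulik--Shen also treat meromorphic Higgs bundles. From that case Kinjo--Koseki \cite{KK21} deduced $\chi$-independence for ordinary Higgs bundles, by taking vanishing cycles of a function on the Hitchin base.

There are two earlier proofs for symplectic surfaces. The one in \cite{GWZ26} expresses Frobenius traces on BPS sheaves as $p$-adic integrals, whose $\chi$-independence was shown in \cite{COW24}. It requires local models in mixed characteristic and an induction over twisted quiver varieties, and it rests on the theorem of Kinjo--Koseki. The proof of Davison--Hennecart--Kinjo--Schiffmann--Vasserot \cite{DHKSV26} constructs an action of a cohomological Hall algebra on BPS cohomology by Hecke operators. As Hecke modifications destroy semistability, it has to locate BPS cohomology inside the homology of the stack of all sheaves. It yields Theorem \ref{thm:relative} for every effective class, a generality which we do not attempt.

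\subsubsection*{Methods}

We reduce directly to the plane. Throughout, $\approx$ denotes an isomorphism up to a shift and a Tate twist.

\begin{theorem}\label{thm:formula}
Every $b\in B$ has a Zariski neighbourhood $B^\circ$ with the following property. There are an integer $d$, a smooth morphism $A\to B'=|\CO_{\BP^2}(d)|$, a closed immersion $B^\circ\subset A$ and a regular function $f$ on $A$ such that, for every $\chi$,
\[(h_{\beta,\chi})_*\BPS_{\beta,\chi}\otimes\CL_\chi\approx\phi_f\big((h'_*\IC_{\M'_{d,\chi}})|_A\big)\]
on a Zariski neighbourhood of $b$. Here $\CL_\chi$ is a rank one local system on $B^\circ$ with monodromy in $\{\pm1\}$.
\end{theorem}

Theorem \ref{thm:relative} follows from this in a few lines. To prove the formula, we push sheaves forward along a general finite map $X\to\BP^2$. This embeds $\BM_{\beta,\chi}|_{B^\circ}$ into a smooth stack as a local complete intersection. An explicit \v{C}ech cocycle defines $f$, and the pullback of $f$ turns out to be a non-degenerate quadratic form in the equations of $\BM_{\beta,\chi}$. The discriminant of this form depends only on the support, so that non-degeneracy has to be checked at a single sheaf, the structure sheaf of the curve. Completing the square then leads to the potential which defines the BPS sheaf.

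Besides Theorem \ref{thm:ms} and the construction of the BPS sheaf, the proof uses only general facts about vanishing cycles and moduli of sheaves. It needs no Hall algebras, Hecke operators, wall-crossing or arithmetic, and it does not use the Higgs case.

\begin{rmk}
The closest precursor is \cite{KK21}, from which we take the idea of transporting the theorem of Maulik--Shen along a function on the base. For integral planar curves such functions already appear in the work of Maulik--Toda \cite{MT18}. Kinjo--Koseki present their threefold as a torsor under the canonical bundle of a surface. Our function is an algebraic substitute for such a presentation of $X\times\BA^1$ over $\BP^2$ near a given curve. Lemma \ref{lemma:perturb} is in the spirit of deformed dimensional reduction \cite{DP22}.
\end{rmk}

Section \ref{sec:moduli} recalls BPS sheaves and the geometry of the moduli stack. Section \ref{sec:proj} constructs the embedding and the function $f$. Section \ref{sec:van} computes the vanishing cycles, and Section \ref{sec:proof} concludes.

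\section{Moduli of one-dimensional sheaves}\label{sec:moduli}

A pure $1$-dimensional sheaf on a smooth surface is the cokernel of an injection $\Theta$ of vector bundles of equal rank. By its \emph{support} we mean the divisor $\{\det\Theta=0\}$. We fix a non-zero holomorphic $2$-form $\sigma$ on $X$, and often write $h$ for $h_{\beta,\chi}$.

\subsection{Recollection on BPS sheaves}\label{sub:bps}

We work with mixed Hodge modules \cite{Sa90,Tu24}. The symbol $\phi_f$ denotes the $t$-exact vanishing cycle functor along $f=0$, with all eigenvalues of the monodromy included. We use the following facts.

\begin{enumerate}
\item[(F1)] Let $p$ be the good moduli morphism of a stack of finite type with affine diagonal. Then $p_*$ commutes with vanishing cycle functors \cite[Appendix A]{Ki24}. For quivers this goes back to \cite{DM20}.

\item[(F2)] The stack of semistable sheaves on $\BP^2$ with invariants $(d,\chi)$ is smooth of dimension $d^2$. Its good moduli morphism satisfies $\pH^1(p_*\BQ[d^2])\approx\IC_{\M'_{d,\chi}}$. This is the theorem of Meinhardt--Reineke \cite{MR19}; see \cite[\S1.2]{BDIKP25} for the version for stacks.

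\item[(F3)] The $(-1)$-shifted cotangent stack of a quasi-smooth derived stack $\mathbf Z$ carries a canonical Donaldson--Thomas sheaf $\varphi$, compatible with smooth pullback in $\mathbf Z$ up to shift and twist. Suppose that $\mathbf Z$ is the derived zero locus of a section $s$ of a vector bundle $\CE$ on a smooth stack. Then $T^*[-1]\mathbf Z$ is the critical locus of $w(\eta)=\langle\eta,s\rangle$ on $\Tot(\CE^\vee)$, and $\varphi\approx\phi_w\BQ$. See \cite{Ki22} and \cite[\S6.1]{BDIKP25}.
\end{enumerate}

Let $\mathbf M$ be the derived enhancement of $\BM_{\beta,\chi}$, which is quasi-smooth of virtual dimension $2g-2$. The points of $T^*[-1]\mathbf M$ are semistable sheaves with an endomorphism, that is, semistable sheaves on $X\times\BA^1$. Let $\hat p$ be its good moduli morphism, and embed $\M_{\beta,\chi}\times\BA^1$ into the target of $\hat p$ by means of the scalar endomorphisms. The BPS sheaf is the dimensional reduction of Toda's sheaf $\pH^1(\hat p_*\varphi)$. That is, it is the pure Hodge module defined by
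\begin{equation}\label{eqn:bps}
\pH^1(\hat p_*\varphi)\approx\BPS_{\beta,\chi}\boxtimes\BQ_{\BA^1}[1],
\end{equation}
normalised to be $\BQ[2g]$ on the stable locus. The existence of such a module is Davison's support lemma \cite[Lemma 4.1]{Da23} together with purity; see \cite[\S7.2, in particular Theorem 7.2.15]{BDIKP25} for symplectic stacks. The explicit sheaf of \cite{DHS23}, which is used in \cite{GWZ26}, is isomorphic to this one. Indeed, both are semisimple and satisfy the same cohomological integrality isomorphism, which determines them recursively.

\subsection{The moduli stack is a local complete intersection}

The following bound is known (see \cite{Yu23}). We include the usual isotropy argument.

\begin{lemma}\label{lemma:fibre}
For every non-zero effective divisor $C\subset X$, the stack of pure sheaves with support $C$ has dimension at most $C^2/2$.
\end{lemma}
\begin{proof}
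Let $T$ be a smooth affine variety which maps smoothly to the reduction of this stack, and let $\CF$ be the corresponding family. The Serre duality pairing on $\Ext^1$ pulls back to a $2$-form on $T$. Up to a constant, this form is the integral of $\sigma\cdot\mathrm{ch}_2(\CF)$ over $X$ in Hodge cohomology \cite[Chapter 10]{HL10}. The class $\mathrm{ch}_2(\CF)$ is represented by a cycle on $C\times T$, and $\sigma$ vanishes on curves. Hence the form is zero.

Thus the image $V\subset\Ext^1(F,F)$ of the Kodaira--Spencer map at a member $F$ of the family is isotropic. Since $\dim\Ext^1(F,F)=C^2+2\dim\End(F)$, the dimension of the stack at $F$ is $\dim V-\dim\End(F)\leq C^2/2$.
\end{proof}

Let $\BY_\chi\supset\BM_{\beta,\chi}$ be the stack of all pure sheaves with support in $B$ and Euler characteristic $\chi$. A sheaf $F$ is \emph{simple} if $\End(F)=\BC$. By Kodaira vanishing, $\CO_C$ is simple for every curve $C$ in $B$.

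\begin{proposition}\label{prop:lci}
\begin{enumerate}
\item[(a)] The non-reduced curves have codimension at least $2$ in $B$.
\item[(b)] The stack $\BY_\chi$ is an integral local complete intersection of dimension $2g-1$.
\item[(c)] It is smooth at simple sheaves, and the non-simple sheaves have codimension at least $2$. In particular, it is normal.
\item[(d)] We have $h_*\CO_{\M_{\beta,\chi}}=\CO_B$ (underived direct image).
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The linear systems in $B$ are translates of each other, so all are base-point free. Take a general pencil in one of them. Its base scheme is finite and reduced, so every member is smooth at the base points. By ampleness, every component of every member contains a base point. The pencil therefore avoids the closed subset of non-reduced curves, which consequently contains no hypersurface.

(b) Let $e=\dim\End(F)$. Obstructions to deforming $F$ are trace-free \cite[\S4.5]{HL10}. So the versal deformation space is cut out by $e-1$ equations in a smooth germ of dimension $\beta^2+2e$. Hence $\BY_\chi$ has dimension at least $\beta^2+1=2g-1$ at $F$, and is a local complete intersection if equality holds. By Lemma \ref{lemma:fibre}, the preimage of a subset of codimension $c$ in $B$ has dimension at most $2g-1-c$. Thus equality holds, and the line bundles on smooth curves are dense. They form a smooth irreducible stack, so the Cohen--Macaulay stack $\BY_\chi$ is integral.

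(c) Smoothness is the case $e=1$ above. By (a), it suffices to bound the non-simple sheaves with reduced support $C$. The endomorphism algebra of such a sheaf is commutative and reduced, so the sheaf splits according to a decomposition $C=C_1+C_2$. For fixed $C$, such sums form a locus of dimension at most $(C_1^2+C_2^2)/2$. This is less than $g-1$ because $C$ is connected. Finally, the reducible curves have codimension at least $1$.

(d) The morphism $h$ is projective, with integral source, normal target and geometrically integral generic fibre.
\end{proof}

\section{Projection to the plane}\label{sec:proj}

In this section we fix $b\in B$, with corresponding curve $C$, and construct the data $B^\circ\subset A$ and $f$ of Theorem \ref{thm:formula}. We write $K=\CO(-3)$ for the canonical bundle of $\BP^2$.

\subsection{Embedding the moduli stack}

Choose $k$ so large that $L^k$ separates $1$-jets at any two points. Three general sections of $L^k$ define a finite flat morphism $\pi\colon X\to\BP^2$. Its ramification divisor $R\in|L^{3k}|$ is ample, and the following hold.
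\begin{enumerate}
\item[(P1)] The set $C\cap R$ is finite, and $\pi$ identifies only finitely many pairs of distinct points of $C$.
\item[(P2)] If $c\in C\cap R$, then $C_\red$ is smooth at $c$, the map $\pi|_{C_\red}$ is an immersion at $c$, and no other point of $C$ maps to $\pi(c)$.
\end{enumerate}
This is a dimension count. Ramifying at a given point is one condition on $\pi$, and killing a given tangent vector is two conditions. Identifying two given points is two conditions, independent of ramification at either point.

The norm of divisors defines a morphism $B\to B'=|\CO(d)|$, where $d=kL\cdot\beta$. The support of $\pi_*F$ is the norm of the support of $F$. Let $\CC\subset X\times B$ be the universal curve, $\CD\subset\BP^2\times B$ its norm, and $D$ the fibre of $\CD$ over $b$. Let $\CS\subset\CD$ be the closed set over which either $\CC\to\CD$ is not an isomorphism or $\CC$ meets $R$. By (P1), its fibre $\Sigma\subset D$ is finite. Choose a line disjoint from $\Sigma$, and let $U\subset\BP^2$ be its complement.

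A tangent vector to $B$ at $b$ is a section of $\CO_C(C)$, and it is determined by its restriction over $D\setminus\Sigma$. Hence $B\to B'$ is unramified at $b$. On an affine neighbourhood $B^\circ$ of $b$ it therefore factors as a closed immersion $B^\circ\subset A$, with $A$ affine, followed by an \'etale map $A\to B'$. If $d$ is even, we replace $A$ by $A\times\BA^1\supset A\times\{0\}$; this only serves to fix a parity below. We will freely shrink $A$, and with it $B^\circ$, around $b$. From now on $\CC,\CD,\CS$ denote the restrictions to $B^\circ$. We may assume that $\CS\subset U\times B^\circ$, so that $\CS$ is finite over $B^\circ$.

The pure $1$-dimensional sheaves $G$ on $\BP^2$ with invariants $(d,\chi)$ and $\Hom(G,G\otimes K)=0$ form a smooth stack, which contains the semistable and the simple sheaves. Let $\CA_\chi$ be its base change along $A\to B'$. Let $\CZ_\chi\subset\BY_\chi|_{B^\circ}$ be the open substack of sheaves $F$ for which $G=\pi_*F$ satisfies this vanishing.

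\begin{lemma}\label{lemma:embedding}
The morphism $\pi_*\colon\CZ_\chi\to\CA_\chi$ is a closed immersion. A sheaf $F$ in $\BY_\chi|_{B^\circ}$ is semistable, respectively simple, if and only if $\pi_*F$ is.
\end{lemma}
\begin{proof}
Consider a scheme $T\to B^\circ$ and a family $G$ with support $\CD_T$. Away from $\CS$ it is an $\CO_\CC$-module. A lift to $\CZ_\chi$ is the same as an extension of this module structure across $\CS$. (The resulting family on $X$ has support $\CC_T$, because this holds outside a subset finite over $T$.)

Locally on $T$, choose a homogeneous polynomial $a$ which vanishes to high order along $\CS$, but on no component of a fibre of $\CD_T$. Then $G\subset a^{-1}G$, the quotient is finite and flat over $T$, and $\CO_\CC$ maps $G$ into $a^{-1}G$. So the extension is unique, and it exists precisely on the closed subscheme of $T$ where $\pi_*\CO_\CC\otimes G\to a^{-1}G/G$ vanishes.

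Homomorphisms of pure sheaves, and subsheaves with pure quotient, are determined at the generic points of the support. They are therefore the same for $F$ and $\pi_*F$. As $\pi^*\CO(1)=L^k$, the second assertion follows.
\end{proof}

Let $I$ be the ideal of $\CZ_\chi\subset\CA_\chi$. By Proposition \ref{prop:lci} this immersion is regular. Its normal bundle $\CN$ has rank $r=\dim\CA_\chi-(2g-1)$, which is even by our choice of $A$.

\begin{lemma}\label{lemma:det}
After shrinking $A$, the line bundle $\det\CN$ is trivial for every $\chi$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:lci}(c) we may restrict to simple sheaves. There the tangent complex of $\CZ_\chi$ has as cohomology the trivial bundle and the symplectic bundle $\Ext^1(F,F)$, so its determinant is trivial. It remains to trivialise $\det R\Hom(G,G)$ on $\CA_\chi$ (compare \cite[\S7]{MT18}).

In $K$-theory, write the universal sheaf as $e_0[\CO]+e_1[\CO_{\mathrm{line}}]+e_2[\CO_{\mathrm{point}}]$, with classes $e_i$ on $\CA_\chi$. The ranks of $e_0$ and $e_1$ are $0$ and $d$. The expression $\det(e_i^\vee e_j)$ is alternating in $i,j$, so only the antisymmetric part of the Euler form contributes. This gives
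\[\det R\Hom(G,G)\cong\det(e_0^\vee e_1)^{3}\cong(\det e_0)^{-3d}.\]
Now $\det e_0$ is the restriction of the determinant of the universal sheaf to a point of $\BP^2$. It is thus the pullback of $\CO_{B'}(1)$, which we may assume to be trivial on $A$.
\end{proof}

\subsection{The potential}

By Serre duality, the cotangent space of $B'$ at a curve $D'$ is $H^1(D',K)$. The next lemma is the familiar description of the differential of the Hitchin map, in our setting.

\begin{lemma}\label{lemma:differential}
Let $\Lambda$ be $\BC$ or $\BC[\epsilon]/(\epsilon^2)$, and let $G$ be a $\Lambda$-point of $\CA_\chi$ with constant support $D'$. The pullback of a covector $\xi\in H^1(D',K)$ to $\CA_\chi$ vanishes at $G$ if and only if $\xi\cdot\id_G=0$ in $H^1(\mathcal{E}nd(G)\otimes K)$.
\end{lemma}
\begin{proof}
We work on $\BP^2_\Lambda$ and write $G$ as the cokernel of $\Theta$. A deformation $v\in\Ext^1(G,G)$ is locally a variation $\dot\Theta$. It moves the support by $\tr(\Theta^{-1}\dot\Theta)\in\CO(D')/\CO$. Up to sign, this is the image of $v$ under the trace map with supports $\mathcal{E}xt^1(G,G)\to\mathcal{H}^1_{D'}(\CO)$, which is $\CO$-linear. So the value of $\xi$ on $v$ is, up to sign, the Serre duality pairing of $v$ with
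\[\xi\cdot\id_G\in H^1(\mathcal{E}nd(G)\otimes K)\subset\Ext^1(G,G\otimes K).\]
This pairing is perfect, as $\Lambda$ is self-injective.
\end{proof}

\begin{construction}\label{const:f}
Let $\omega$ be a nowhere vanishing $2$-form on $U$. Choose a function $z$ on the affine variety $\pi^{-1}(U)$ which separates the points of $\pi^{-1}(\Sigma)$ and makes $(\pi,z)$ an immersion at the points of $C\cap R$. This is possible because $d\pi\neq0$ at these points, by (P2). Then $\pi_*\CO_C=\CO_D[z]$ over $U$.

Away from $\CS$ we regard $z$ as a function on $\CD$. Thus $z\omega$ is a \v{C}ech cocycle for the covering of $\CD$ by $\CD\cap(U\times B^\circ)$ and $\CD\setminus\CS$. Its class $\xi\in H^1(\CD,K)$ defines a section of $\Omega_A|_{B^\circ}$.

For a sheaf $G$ in $\CZ_\chi$, the cocycle $z\omega\cdot\id_G$ is regular on all of $U$. By Lemma \ref{lemma:differential}, the pullback of $\xi$ vanishes at $G$. Since $\CZ_\chi\to B^\circ$ is generically smooth and dominant, $\xi$ is conormal to $B^\circ$. Hence there is a function $f$ in the ideal $J$ of $B^\circ\subset A$ whose differential along $B^\circ$ is $\xi$. We are free to change $f$ by an element of $J^2$.

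Let $W$ be the pullback of $f$ to $\CA_\chi$. It lies in $I$. Its image in the vector bundle $I/I^2$ vanishes at all smooth points of the reduced stack $\CZ_\chi$. Therefore $W\in I^2$, and the image of $W$ in $I^2/I^3$ is a quadratic form $Q$ on $\CN$.
\end{construction}

\subsection{Non-degeneracy of the Hessian}

The main result of this section is the following.

\begin{proposition}\label{prop:hessian}
For a suitable choice of $f$, and after shrinking $A$, the form $Q$ is non-degenerate on $\CZ_\chi$ for every $\chi$. Its discriminant is the pullback of an invertible function $\delta_\chi$ on $B^\circ$.
\end{proposition}

Its proof, given at the end of this subsection, rests on a direct computation of some critical points of $W$.

\begin{lemma}[Key Lemma]\label{lemma:key}
Let $G$ be a point of the fibre of $\CA_\chi\to A$ over $b$ at which $dW$ vanishes. Assume that either
\begin{enumerate}
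\item[(a)] $G$ is a polystable sheaf, or
\item[(b)] $G$ is a deformation of $\pi_*\CO_C$ over $\BC[\epsilon]/(\epsilon^2)$.
\end{enumerate}
Then $G$ lies in $\CZ_\chi$.
\end{lemma}
\begin{proof}
We must show that multiplication by the rational function $z$ preserves $G$ near $\Sigma$. By Lemma \ref{lemma:differential} we have $\xi\cdot\id_G=0$. This passes to direct summands, so in case (a) we may replace $G$ by a stable $\CO_D$-module. The vanishing means that
\[z=z'+\psi/\omega,\]
where $z'$ is an endomorphism of $G|_U$, and $\psi\colon G\to G\otimes K$ is defined outside $\Sigma$. We will show that $\psi=0$.

First, $\psi$ is nilpotent. Indeed, let $\widetilde G$ be the pure coherent sheaf which equals $\sum_i z^iG$ on $U$ and $G$ outside $\Sigma$. The commuting operators $z$ and $z'$ preserve $\widetilde G|_U$. So $\psi$ extends to a morphism $\widetilde G\to\widetilde G(-3)$ on $\BP^2$, and $\Hom(\widetilde G,\widetilde G(-3n))=0$ for large $n$.

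Next we use the triviality of $K_X$. Through the map $\pi^*K\to K_X\cong\CO_X$, the operator $\psi$ induces an endomorphism $\theta$ of $G$ outside $\Sigma$. On $U$ it equals $j\psi/\omega$, where $j=\pi^*\omega/\sigma$ is an equation of $R$. We claim:
\begin{equation}\label{eqn:claim}
\text{if $n\geq1$ and $\psi^{n+1}=0$, then $\theta^n$ extends to a global endomorphism of $G$.}
\end{equation}
Let $P_0$ be the characteristic polynomial of $z$ on $\pi_*\CO_X|_U$. Near each point of $C\cap\pi^{-1}(\Sigma)$, the map $(\pi,z)$ identifies $X$ with the hypersurface $P_0=0$ in $U\times\BA^1$. So $P_0'(z)$ is a unit times $j$ there. On $C$ this unit is a polynomial in $z$. Hence a suitable multiple $P$ of $P_0$, with coefficients in the semilocal ring of $D$ at $\Sigma$, satisfies $P(z)=0$ and $P'(z)=j$ on $C$. Taylor's formula gives
\[P(z')=P(z-\psi/\omega)=-\theta+(\psi/\omega)^2(\cdots),\]
where all terms commute. Thus $\theta^n=(-P(z'))^n$, which is regular at $\Sigma$. This proves \eqref{eqn:claim}.

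\medskip
\noindent\underline{Case (a).} Suppose $\psi\neq0$, and let $n$ be maximal with $\psi^n\neq0$. As $j$ is generically invertible on $C$, \eqref{eqn:claim} yields a non-zero nilpotent endomorphism of a stable sheaf. This is impossible.

\medskip
\noindent\underline{Case (b).} Modulo $\epsilon$, both $z$ and $z'$ preserve $G$. So $\psi$ reduces to a global morphism $\pi_*\CO_C\to\pi_*\CO_C\otimes K$, which is zero because $\pi_*\CO_C$ is simple. Hence $\psi^2=0$. By \eqref{eqn:claim} and simplicity, $\theta=\epsilon\lambda$ for some $\lambda\in\BC$, so that $z'=z-\epsilon\lambda/j$.

Since $R$ is ample, there is a point $c\in C\cap R$. By (P2) there are formal coordinates $x,y$ at $\pi(c)$ in which $D=\{x^m=0\}$, and $\pi$ identifies the germ of $C_\red$ at $c$ with $\{x=0\}$. The completion of $G$ at $\pi(c)$ is free of rank $m$ over $\BC[\epsilon]/(\epsilon^2)[[y]]$. Because the support of $G$ is constant, the characteristic polynomial of $x$ on this module is $t^m$. So all positive powers of $x$ have trace zero, and
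\[\tr(z')=m\,(z-\epsilon\lambda/j)|_{x=0}.\]
The left-hand side is regular at $y=0$, whereas $j(c)=0$. Therefore $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hessian}]
We first consider the point $\CO_C$, at which $\CZ_{1-g}$ is smooth. There $Q$ is induced by the Hessian of $W$. Let $u\colon\CN|_{\CO_C}\to T_bA/T_bB$ be the natural map, and let $v\in\ker u$ lie in the radical of $Q$. The morphism $\CZ_{1-g}\to B^\circ$ has a section given by structure sheaves. So $v$ is represented by a first order deformation $G$ in the fibre over $b$. As $v$ lies in the radical, $dW$ vanishes at $G$, and Lemma \ref{lemma:key}(b) gives $v=0$.

Thus $u$ is injective on the radical. Choose $f_2\in J^2$ whose quadratic term is non-degenerate on the image of the radical. Replacing $f$ by $f+tf_2$ for a small $t\neq0$ makes $Q$ non-degenerate at $\CO_C$.

By Lemma \ref{lemma:det}, the discriminant of $Q$ is a regular function on $\CZ_\chi$. By Proposition \ref{prop:lci}(d), it agrees on the semistable locus with the pullback of a function $\delta_\chi$ on $B^\circ$. The two agree everywhere, since $\CZ_\chi$ is integral. We have shown that $\delta_{1-g}(b)\neq0$, and we shrink $A$ so that $\delta_{1-g}$ is invertible.

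Now let $b_1\in B^\circ$ be a reduced curve. Its norm is a reduced plane curve, and so has a smooth point. Over an \'etale neighbourhood of $b_1$ in $A$, this point extends to a section of the universal plane curve, which defines a line bundle of relative degree one. Tensoring with it identifies $(\CA_\chi,\CZ_\chi,W)$ with $(\CA_{\chi+1},\CZ_{\chi+1},W)$ over this neighbourhood. Hence $\delta_\chi(b_1)\neq0$ for all $\chi$. The divisor of $\delta_\chi$ thus consists of non-reduced curves, and it is empty by Proposition \ref{prop:lci}(a).
\end{proof}

\section{Computing BPS sheaves as vanishing cycles}\label{sec:van}

Fix $\chi$ and choose $f$ as in Proposition \ref{prop:hessian}. Let $\CA\subset\CA_\chi$ be the semistable locus, with good moduli space $\N=\M'_{d,\chi}\times_{B'}A$. By Lemma \ref{lemma:embedding}, $\CZ=\BM_{\beta,\chi}|_{B^\circ}$ is closed in $\CA$. Hence its good moduli space $\M^\circ=h^{-1}(B^\circ)$ is closed in $\N$. We also write $W$ for the pullback of $f$ to $\N$. Let $\CL_\chi$ be the sign local system of the double cover of $B^\circ$ defined by $\sqrt{\delta_\chi}$.

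\begin{theorem}\label{thm:key}
On a Zariski neighbourhood of $\M^\circ$ in $\N$ we have $\phi_W\IC_\N\approx\BPS_{\beta,\chi}\otimes h^*\CL_\chi$.
\end{theorem}

The proof compares a fibrewise linear potential, as in (F3), with a quadratic perturbation of it. We treat this step first.

\subsection{Quadratic perturbations of a linear potential}

We use a theorem of Massey \cite[\S3]{Ma00}. Let $\CK$ be a perverse sheaf on a smooth variety and $w$ a function. Then the union of the supports of $\phi_{w-c}\CK$, for $c\in\BC$, is the set of points at which $dw$ lies in the singular support $SS(\CK)$. On singular varieties we apply this after a closed embedding.

\begin{lemma}\label{lemma:perturb}
Let $E=\Spec\bigoplus_{n\geq0}S_n$ be of finite type, with vertex $E_0=\Spec S_0$. Let $w\in S_1$ and $q\in S_2$, and let $\CK$ be a $\BG_m$-equivariant mixed Hodge module on $E$. If $\phi_w\CK$ is supported on $E_0$, then $\phi_{w+q}\CK\cong\phi_w\CK$ on a Zariski neighbourhood of $E_0$.
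\end{lemma}
\begin{proof}
Consider the function $w+\lambda q$ on $E\times\BA^1$, where $\lambda$ is the coordinate on $\BA^1$. Call a complex $\CF$ on $E$ \emph{rigid} if the following hold.
\begin{enumerate}
\item[(i)] The support of $\phi_{w+q}\CF$ is contained in $E_0$ near $E_0$.
\item[(ii)] The restriction of $\phi_{w+\lambda q}(\CF\boxtimes\BQ)$ to $E_0\times\BA^1$ is a pullback from $E_0$, and its formation commutes with specialising $\lambda$.
\end{enumerate}
Condition (ii) asks that certain natural maps be isomorphisms. So rigidity is stable under extensions, and can be tested on underlying constructible complexes. It suffices to show that $\CK$ is rigid, for then we may compare $\lambda=0$ with $\lambda=1$. Complexes supported on $E_0$ are rigid. It remains to treat the extension by zero of $\CK|_{E^\times}$, where $E^\times=E\setminus E_0$.

On $E^\times$ we have $\phi_{w-c}\CK=0$ for all $c$. For $c=0$ this is the assumption, and for $c\neq0$ it follows from equivariance. By Massey's theorem, $dw\notin SS(\CK)$ at every point of $E^\times$. Now consider
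\[E^\times\times\BA^2\to E\times\BA^1,\qquad(e,\rho,\lambda)\mapsto(\rho\cdot e,\lambda).\]
The quotient of the source by $t\cdot(e,\rho,\lambda)=(te,t^{-1}\rho,\lambda)$ is the weighted blow-up of $E_0\times\BA^1$. This Deligne--Mumford stack is proper over $E\times\BA^1$, with exceptional divisor $\rho=0$. The function $w+\lambda q$ pulls back to $\rho v$, where $v=w+\lambda\rho q$. Put $\Psi=(\rho,v,\lambda)\colon E^\times\times\BA^2\to\BA^3$. By equivariance, our extension by zero pulls back to $\CK\otimes\Psi^*\BQ_{\{\rho\neq0\}}$, where $\CK$ is taken on the factor $E^\times$. Conversely, it is the direct image of the corresponding complex on the blow-up.

Along $\rho=0$, and hence nearby, no non-trivial linear combination of $d\rho$, $dv$, $d\lambda$ lies in $SS(\CK\boxtimes\BQ)$. So $\Psi$ is non-characteristic there, and \cite[Proposition 5.4.14]{KS90} gives
\[\phi_{\rho v}\big(\CK\otimes\Psi^*\BQ_{\{\rho\neq0\}}\big)\cong\CK\otimes\Psi^*\phi_{\rho v}\BQ_{\{\rho\neq0\}}\]
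near $\rho=0$. The same holds for each fixed $\lambda$. The right-hand side is supported on $\rho=0$, where $v=w$, and so it does not depend on $\lambda$. Pushing forward from the blow-up and using proper base change, we obtain (i) and (ii).
\end{proof}

\subsection{Completing the square}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By Jouanolou's trick there is an affine space bundle over $\N$ with affine total space. Pullback along it is fully faithful, and compatible with (F2), (F3) and \eqref{eqn:bps}. After this base change, which we suppress from the notation, $\N$ is affine. Then $\CA$ is the quotient of an affine scheme by a reductive group, so that global sections are exact on $\CA$. We may also replace $\N$ by any affine \'etale neighbourhood which is an isomorphism over $\M^\circ$. In this way we can remove any closed substack of $\CA$ disjoint from $\CZ$.

\medskip
\noindent\underline{Step 1: equations.} The bundle $\CN$ is the image of an idempotent on the restriction to $\CZ$ of a vector bundle on $\CA$. Lift the idempotent to an endomorphism. Its characteristic polynomial has coefficients in $\CO(\N)$ and restricts to $t^a(t-1)^r$ on $\M^\circ$. By Hensel's lemma this factorisation extends to an \'etale neighbourhood. There it splits off a vector bundle $\CE$ extending $\CN$.

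Lift the isomorphism $\CN^\vee\cong I/I^2$ to a map $s\colon\CE^\vee\to I$. After shrinking, $s$ is surjective. As $W\in I^2$, we can write
\[W=Q(s)\]
for a quadratic form $Q$ on $\CE$, which extends the form on $\CN$. After shrinking again, $Q$ is non-degenerate and the trivialisation of $\det\CN$ extends to $\det\CE$. The square root of the discriminant then defines a sign local system $\CL$ on $\N$, whose restriction to $\M^\circ$ is $h^*\CL_\chi$.

\medskip
\noindent\underline{Step 2: the linear potential.} The functor $\pi_*$ also defines a closed immersion $\mathbf Z\to\CA$ of the derived enhancement of $\CZ$. It is quasi-smooth of virtual codimension $r+1$, while $\CZ$ is regularly embedded of codimension $r$. So $\CO_{\mathbf Z}$ is locally the Koszul complex of $s$ and one zero equation, and $\mathcal H^{-1}(\CO_{\mathbf Z})$ is a line bundle on $\CZ$. At a simple sheaf $F$ its fibre is $\Ext^2(F,F)^\vee=\BC\cdot\id_F$. This trivialisation extends to $\CZ$ by Proposition \ref{prop:lci}(c).

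By exactness of global sections, $s$ and this generator lift to a map from $\CE^\vee\oplus\CO$ to the homotopy fibre of $\CO_\CA\to\CO_{\mathbf Z}$. This map identifies $\mathbf Z$ with the derived zero locus of $(s,0)\in\Gamma(\CE\oplus\CO)$. In $T^*[-1]\mathbf Z$ the summand $\CO$ corresponds to the scalar endomorphisms, as it does so over the dense simple locus.

Let $p\colon\Tot(\CE^\vee)\to E$ be the good moduli space. Then $E$ is a cone with vertex $\N$, and $w(\eta)=\langle\eta,s\rangle$ has degree one. Put $\CK=\pH^1(p_*\BQ[\dim\Tot(\CE^\vee)])$. By (F1) and (F3), the left-hand side of \eqref{eqn:bps} is $\phi_w\CK\boxtimes\BQ_{\BA^1}[1]$ up to a twist. Therefore
\begin{equation}\label{eqn:linear}
\phi_w\CK\approx\BPS_{\beta,\chi},
\end{equation}
supported on the subset $\M^\circ$ of the vertex.

\medskip
\noindent\underline{Step 3: the quadratic potential.} View $Q$ as a symmetric isomorphism $\CE\to\CE^\vee$, and define $q(\eta)=-\frac14\langle\eta,Q^{-1}\eta\rangle$. Then
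\[w(\eta)+q(\eta)=W+q(\eta-2Qs).\]
Let $\gamma\colon\CA\to\Tot(\CE^\vee)$ be the section $2Qs$, which agrees with the zero section over $\CZ$. We apply the Thom--Sebastiani theorem for a non-degenerate quadratic bundle \cite[\S5]{BBDJS15}. Since $r$ is even, it gives $\phi_{w+q}\BQ\approx\gamma_*(\phi_W\BQ\otimes\CL)$. By (F1) and (F2) we obtain
\begin{equation}\label{eqn:quadratic}
\phi_{w+q}\CK\approx\gamma_*(\phi_W\IC_\N\otimes\CL),
\end{equation}
where $\gamma$ now denotes the induced closed immersion $\N\to E$. By Lemma \ref{lemma:perturb}, the left-hand sides of \eqref{eqn:linear} and \eqref{eqn:quadratic} are isomorphic near the vertex. Pulling back along $\gamma$ proves the theorem.
\end{proof}

\section{The proof of $\chi$-independence}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By (F1) and (F2), the support of $\phi_W\IC_\N$ lies in the image of the critical locus of $W$ on $\CA$. As this locus is closed, every point of its image is represented by a polystable critical sheaf. By Lemma \ref{lemma:key}(a), the part of the support over $b$ is contained in $\M^\circ$.

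By Theorem \ref{thm:key}, the part of the support outside $\M^\circ$ is closed in $\N$. Since $\N\to A$ is proper, it becomes empty after shrinking $A$ around $b$. The isomorphism of Theorem \ref{thm:key} then holds on all of $\N$. We push it forward to $A$, and use that vanishing cycles commute with proper direct images.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:relative} and \ref{thm:absolute}]
Put $\CF_\chi=(h_{\beta,\chi})_*\BPS_{\beta,\chi}$. By Theorems \ref{thm:formula} and \ref{thm:ms}, every point of $B$ has a Zariski neighbourhood $B^\circ$ on which
\[\CF_\chi\otimes\CL_\chi\approx\CF_{\chi'}\otimes\CL_{\chi'}.\]
Over the locus of smooth curves, both moduli spaces are torsors under the relative Jacobian and both BPS sheaves equal $\BQ[2g]$. The lowest cohomology sheaf of $\CF_\chi$ and of $\CF_{\chi'}$ is therefore $\BQ$ there, in degree $-2g$. It follows that the shift and the twist are trivial, and that $\CL_\chi\cong\CL_{\chi'}$ on a dense open subset. As $B^\circ$ is smooth, the two local systems are isomorphic on $B^\circ$. Hence $\CF_\chi$ and $\CF_{\chi'}$ are isomorphic Zariski-locally on $B$.

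The BPS sheaves are pure and the Hilbert--Chow morphisms are projective. By Saito's decomposition theorem, $\CF_\chi$ and $\CF_{\chi'}$ are direct sums of shifts of simple Hodge modules. The multiplicity of a simple module in a given degree can be read off on any Zariski open subset which meets its support. So all multiplicities agree, and $\CF_\chi\cong\CF_{\chi'}$ on $B$. This is Theorem \ref{thm:relative}. The induced isomorphism on cohomology respects Hodge structures and perverse filtrations, which gives Theorem \ref{thm:absolute}.
\end{proof}

\end{document}
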